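# Scalable performance of vehicular formations on arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A formation has scalable performance if its spacing and velocity errors stay within a fixed multiple of their initial size, however many vehicles it contains. We determine the directed networks on which this is possible when the spacing error is measured on every individual edge. Up to constant factors, the best bound over all distributed controllers equals a graph parameter that we call the *root ratio*. Scalable performance is therefore achievable exactly when any vehicles joined by a walk of length $\ell$ have a common ancestor within $O(\ell)$ hops. Every connected undirected graph qualifies. On these graphs one explicit nonlinear law achieves the bound, tolerates time-varying message delays, and settles in time proportional to the diameter. No linear controller can do this. Linear designs lose a factor $\log N$ on expanders, which is sharp, and spatially invariant LTI designs of bounded order fail already on two-dimensional lattices. For undirected and leader-following networks with bounded root ratio, we also obtain the optimal order of disturbance amplification.

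## I. Introduction

Local feedback that works in a small formation may amplify errors without bound in a large one. For vehicle strings this is the problem of string stability [4], [5]. Its extension to general networks has been pursued under several names [6]–[8], with a common practical aim: every inter-vehicle distance should remain safe as the network grows.

Hansson and Tegling [1] made an important step with the *serial consensus* controller
$$u=-(p_1+p_2)L\dot x-p_1p_2L^2x,\qquad p_1\ne p_2,$$
for double integrators $\ddot x=u$. They showed that $Lx$ and the velocity errors obey an $\ell^\infty$ transient bound that is independent of the graph Laplacian $L$. Higher-order versions appear in [2], and consensus under nonlinear compositions is proved in [3].

If each vehicle has one neighbor, $Lx$ lists the spacing errors. Otherwise its entries are sums of spacing errors, which can cancel. Even on an undirected cycle, serial consensus amplifies individual spacing errors by a factor of order $N$ (Example 3). This leaves open the safety question behind [1]: *on which networks can any distributed controller keep every spacing error bounded, independently of size?*

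We answer this question with three results.

1. The optimal transient bound on a directed graph is of the order of its root ratio (Theorem 1). The lower bound covers nonlinear, time-varying, heterogeneous and communicating controllers.
2. Replacing the sum in the Laplacian by a maximum gives one controller for all undirected graphs (Theorem 2). Without delays, its bound on each edge is no larger than the bound of [1] on $Lx$.
3. No linear controller has this property (Theorem 3).

Earlier positive results give sufficient conditions for particular controllers or interconnections [7]–[10]. Earlier limitations concern linear feedback on strings and lattices [5], [11], or homogeneous discrete-time controllers on a string [12]. Edgewise bounds on general graphs are also central to gradient clock synchronization [13]–[15], where the agents are first order and the obstacle is uncertain measurement. We know of no earlier characterization of the topologies that admit scalable performance.

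Several tools are borrowed. The lower bound is an indistinguishability argument in the style of distributed computing [16], and the matching construction resembles McShane's extension formula [17]. The explicit law combines the compositional architecture of [1], [3] with max-consensus [18].

Section II sets up the problem and introduces the new law. Section III contains the main results. Implementation and disturbances are treated in Section IV, examples are given in Section V, and Section VI concludes.

## II. Problem Setup

### A. Definitions and network model

Let $\mathcal G$ be a directed graph on $N\ge2$ vertices. An edge $j\to i$ means that vehicle $i$ measures its position and velocity relative to $j$ and can receive messages from $j$. The graph is *undirected* if its edges come in opposite pairs. We write $\operatorname{dist}(k,i)$ for the length of a shortest directed path from $k$ to $i$, and
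$$B_i(m)=\{k:\operatorname{dist}(k,i)\le m\}.$$
Unmarked norms are $\infty$-norms, and $\operatorname{osc}z=\max_iz_i-\min_iz_i$.

**Assumption 1.** The graph contains a directed spanning tree. Equivalently, its depth $R=\min_k\max_i\operatorname{dist}(k,i)$ is finite.

We assume this throughout and fix a root $o$ attaining $R$. A *walk* of length $\ell$ is a sequence $S=(i_0,\dots,i_\ell)$ in which consecutive vertices are joined by an edge *in either direction*.

**Definition 1 (Root ratio).** For a walk $S$ of length $\ell(S)$, let $r(S)=\min_k\max_s\operatorname{dist}(k,i_s)$, where $k$ ranges over all vertices. The root ratio is
$$\rho(\mathcal G)=\max_{S:\ \ell(S)\ge1}\frac{r(S)}{\ell(S)} .$$

Thus $r(S)$ is the number of hops needed before all of $S$ can have heard from one common vehicle. Clearly $1\le\rho\le R$.

### B. Vehicle formation model

The vehicles obey
$$\dot x_i=v_i,\qquad \dot v_i=u_i+d_i. \tag{1}$$
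Positions are measured from the desired offsets, so the goal is second-order consensus: $\operatorname{osc}x\to0$ and $\operatorname{osc}v\to0$. The disturbance $d$ is zero except in Section IV-C.

### C. Control structure

A controller is any deterministic causal law, with a fixed initialization, for which (1) has unique solutions. It may depend on the graph, the vehicle index and time. Our only restriction is that influence spreads at a bounded rate.

**Definition 2 (Speed).** Consider two experiments with $x(0)=0$ whose initial velocities and disturbances take values in $[-1,1]$. A controller has *speed* $\lambda\ge1$ if, whenever these data agree on $B_i(m)$,
$$|x_i(t)-x_i'(t)|\le2^{-m}\qquad\text{for all } t\ge0 \text{ with } \lambda(t+1)\le m .$$

This holds for any digital controller whose information travels a bounded number of hops per unit time. It also holds for continuous-time laws of bounded gain and range, including the $q$-step implementable controllers of [1].

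**Lemma 1.** Suppose that the closed loop can be written as $\dot z_i=f_i(t,z)+bd_i$, where $x_i$ is a coordinate of $z_i$, $\|b\|\le1$, and $z_i(0)=bv_i(0)$ when $x(0)=0$. Suppose that $f_i$ depends only on present and past values of $z_k$ for $k\in B_i(q)$, and is $c$-Lipschitz in the supremum norm. Then the controller has a speed $\lambda$ that depends only on $c$ and $q$.

This is an estimate of Lieb–Robinson type [19]. It is proved in Appendix A.

### D. A nonlinear design: max-serial consensus

In place of the Laplacian $[Lz]_i=\sum_{j\to i}(z_i-z_j)$, we use
$$\Lambda(z)_i=\max_{j\in B_i(1)}(z_i-z_j)\ \ge0 .$$
Each vehicle thus reacts only to the neighbor that it leads by the most. For gains $p_1,p_2>0$, set $\xi=v+p_1\Lambda(x)$.

Messages may be late. Let $s_{ij}(t)\in[t-\tau,t]$ be the time stamp of the data from $j$ that $i$ uses at time $t$. The functions $s_{ij}$ are measurable and otherwise arbitrary. Put
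$$\Lambda^\tau(\xi)_i(t)=\max\Big\{0,\ \max_{j\to i}\big(\xi_i(t)-\xi_j(s_{ij}(t))\big)\Big\},$$
omitting neighbors with $s_{ij}(t)<0$.

**Definition 3 (Max-serial consensus).** The control law is
$$u=-p_1\tfrac{d}{dt}\Lambda(x)-p_2\Lambda^\tau(\xi). \tag{2}$$

Its closed loop is
$$\dot x=\xi-p_1\Lambda(x),\qquad \dot\xi=-p_2\Lambda^\tau(\xi). \tag{3}$$
This system is globally Lipschitz, so it has a unique solution and Lemma 1 applies. The velocity is locally Lipschitz, and (2) holds almost everywhere.

### E. Performance criterion

Let $e_p=(x_i-x_j)_{j\to i}$ collect the errors on *all edges*. Let $e_v=v-v_{\rm ref}\mathbf 1$ and $E(t)=\max\{\|e_p(t)\|,\|e_v(t)\|\}$.

**Definition 4 (Scalable performance).** The *transient gain* $\alpha$ of a controller is the least constant such that
$$\sup_{t\ge0}E(t)\le\alpha E(0)$$
for every initial state and every $v_{\rm ref}\in\mathbb R$. Controllers on a family of graphs achieve *scalable performance* if their gains and speeds are uniformly bounded.

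As in the main theorem of [1], the controller is not told $v_{\rm ref}$. The criterion coincides with that of [1] when every vehicle has at most one neighbor, with unit weight.

## III. Main Results

### A. The optimal transient gain

**Theorem 1.** Let $\mathcal G$ have root ratio $\rho$ and depth $R$.

i) Every controller of speed $\lambda$ has $\alpha\ge\rho/(4\lambda)$.

ii) There is a relative feedback controller of speed $1$ with $\alpha\le13\rho$. It satisfies $\|e_v(t)\|\le9E(0)$ and $\|u(t)\|\le52E(0)$, and it reaches exact second-order consensus by time $2R$.

Consequently, scalable performance is achievable on a family $\{\mathcal G_N\}$ if and only if $\sup_N\rho(\mathcal G_N)<\infty$.

For part ii) we use a lemma that converts local rules for choosing a velocity into a controller.

**Lemma 2.** Let $\Phi^n:\mathbb R^N\to\mathbb R^N$, $n=0,1,\dots$, be maps such that $\Phi^0$ is the identity and

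- (a) $\Phi_i^n(w)$ depends only on $w_k$ for $k\in B_i(n)$;
- (b) $\Phi^n(w+c\mathbf 1)=\Phi^n(w)+c\mathbf 1$ and $\min w\le\Phi_i^n(w)\le\max w$;
- (c) $|\Phi_i^n(w)-\Phi_j^n(w)|\le\kappa\operatorname{osc}(w)/(n+1)$ on every edge.

Then there is a relative feedback controller of speed $1$ that reaches consensus by time $2R$ and satisfies
$$\|e_p\|\le(1+6\kappa)E(0),\qquad\|e_v\|\le9E(0),\qquad\|u\|\le52E(0).$$
It is linear if the maps $\Phi^n$ are linear.

*Proof.* Write $a=x(0)$, $w=v(0)$ and $E_0=E(0)$. Put $f_i(s)=\Phi_i^{\lfloor s\rfloor}(w)$ and
$$y_i(t)=\int_0^t6\,\frac st\Big(1-\frac st\Big)f_i(s)\,ds .$$
Let $\chi(t)$ equal $0$ for $t\le R$ and $1$ for $t\ge2R$. In between, let $\chi=3\sigma^2-2\sigma^3$ with $\sigma=t/R-1$. The planned trajectory is
$$\Psi_i(t;a,w)=(1-\chi(t))\big(a_i+y_i(t)\big)+\chi(t)\big(a_o+tw_o\big). \tag{4}$$

For $t\le1$ it equals $a_i+tw_i$, so it has the correct initial state. For $t\ge2R$ it is the same for all $i$. At time $t$ it uses only data from $B_i(\lfloor t\rfloor)$.

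Adding constants $c_0,c_1$ to all entries of $a,w$ adds $c_0+c_1t$ to $\Psi$. Hence $\ddot\Psi_i$ depends only on differences of the data, and we may take $v_{\rm ref}=0$. Section IV-B realizes $u=\ddot\Psi$ as a feedback law of speed $1$.

By (c), on every edge,
$$|y_i-y_j|\le\int_0^t6\,\frac st\Big(1-\frac st\Big)\frac{2\kappa E_0}{s}\,ds=6\kappa E_0 .$$
The last term of (4) is common to all vehicles, so $\|e_p\|\le(1+6\kappa)E_0$.

Differentiation gives
$$\dot y_i=\int_0^1(12\sigma^2-6\sigma)f_i(\sigma t)\,d\sigma,\qquad t\ddot y_i=6f_i-4\dot y_i-2y_i/t .$$
Since $|f_i|\le E_0$, we have $|y_i|\le tE_0$ and $|\dot y_i|\le\frac32E_0$. Also $|\ddot y_i|\le14E_0$, because $\ddot y_i=0$ for $t<1$.

On $[R,2R]$ we have $|a_o+tw_o-a_i-y_i|\le5RE_0$, $|\dot\chi|\le3/(2R)$ and $|\ddot\chi|\le6/R^2$. Therefore
$$|\dot\Psi_i|\le\big(\tfrac32+\tfrac{15}2\big)E_0,\qquad|\ddot\Psi_i|\le\big(14+\tfrac{15}2+30\big)E_0.\qquad\blacksquare$$

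*Proof of Theorem 1.* i) We may assume that $\alpha$ is finite. Let $x(t;w)$ be the response to $x(0)=0$, $v(0)=w$. Taking $v_{\rm ref}=\pm1$ shows that $x(t;\pm\mathbf 1)=\pm t\mathbf 1$.

Fix a walk $S=(i_0,\dots,i_\ell)$ with $\ell\ge1$. Set $m=r(S)-1$ and $t=m/\lambda-1$, and suppose first that $t\ge0$. Let $w^{-1}=\mathbf 1$, and for $s=0,\dots,\ell$ let
$$w^s_k=\begin{cases}+1,&k\in B_{i_0}(m)\cap\dots\cap B_{i_s}(m),\\-1,&\text{otherwise.}\end{cases}$$
Since $m<r(S)$, the full intersection is empty and $w^\ell=-\mathbf 1$.

The vectors $w^{s-1}$ and $w^s$ agree on $B_{i_s}(m)$. Definitions 2 and 4 thus give
$$|x_{i_s}(t;w^{s-1})-x_{i_s}(t;w^s)|\le2^{-m},\qquad|x_{i_s}(t;w^s)-x_{i_{s+1}}(t;w^s)|\le\alpha .$$
These steps lead from $x_{i_0}(t;\mathbf 1)=t$ to $x_{i_\ell}(t;-\mathbf 1)=-t$. Hence
$$2t\le\ell\alpha+(\ell+1)2^{-m}\le\ell(\alpha+2). \tag{5}$$
The outer inequality is trivial if $t<0$. As $\alpha,\lambda,\ell\ge1$, it yields $2r(S)/\lambda\le\ell(\alpha+2)+4\le7\ell\alpha$. Maximizing over $S$ proves i).

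ii) Fix $n\ge0$ and put $M=\lfloor n/\rho\rfloor$. For a walk $S$, let $C(S)=\bigcap_{j\in S}B_j(n)$ be the set of vehicles that all of $S$ can have heard from in $n$ hops. If $\ell(S)\le M$, then $r(S)\le n$, so $C(S)$ is nonempty. For $m=0,\dots,M$ define
$$\varphi_i^m(w)=\max_{\substack{S\text{ starts at }i\\ \ell(S)\le m}}\ \min_{k\in C(S)}w_k,\qquad\Phi_i^n(w)=\frac1{M+1}\sum_{m=0}^M\varphi_i^m(w). \tag{6}$$
Then $\Phi^0$ is the identity. Property (a) holds because $C(S)\subseteq B_i(n)$, and (b) is immediate.

Let $i$ and $j$ be joined by an edge in either direction. Prepending $j$ to a walk from $i$ gives a walk from $j$ and can only shrink $C(S)$. Hence $\varphi_i^m\le\varphi_j^{m+1}$ for $m<M$, and the sum telescopes:
$$\Phi_i^n-\Phi_j^n\le\frac{\varphi_i^M-\varphi_j^0}{M+1}\le\frac{\operatorname{osc}w}{M+1}\le\frac{2\rho\operatorname{osc}w}{n+1}.$$
The last step uses $M+1\ge\max\{n/\rho,1/\rho\}$. Exchanging $i$ and $j$ gives (c) with $\kappa=2\rho$. Lemma 2 now gives $\alpha\le\max\{9,1+12\rho\}\le13\rho$. ∎

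**Remark 1.** The lower bound assumes neither convergence nor relative feedback. It remains valid if the vehicles also measure their absolute velocities.

### B. One controller for all undirected graphs

The controller of Theorem 1 is tailored to the graph. Max-serial consensus needs no knowledge of it.

**Theorem 2.** Let $h=\tau+1/p_2$, assume that $p_1h<1$, and put
$$\gamma=\frac{1+2h}{1-p_1h}.$$
Under (2), the following hold.

i) On every directed graph and for all $t\ge0$,
$$x_i(t)-x_j(t)\le\gamma E(0)\ \text{ for each edge } j\to i,\qquad\|e_v(t)\|\le(1+p_1\gamma)E(0).$$
In particular, $\alpha\le\max\{\gamma,1+p_1\gamma\}$ on every undirected graph.

ii) If the graph is strongly connected with diameter $D$, then
$$\operatorname{osc}x(t)+\operatorname{osc}v(t)\le Ce^{CD-ct}E(0),$$
where $C,c>0$ depend only on $p_1$, $p_2$ and $\tau$.

*Proof.* We prove i) here and ii) in Appendix B. Take $v_{\rm ref}=0$ and write $E_0=E(0)$.

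Each $\xi_i$ is nonincreasing. Therefore $\xi_j(s_{ij}(t))\ge\min_k\xi_k(t)$, so a minimal component has zero derivative and $\min_k\xi_k$ is constant. It follows that
$$-E_0\le\xi_i(t)\le(1+p_1)E_0. \tag{7}$$

Define the positive, shift-invariant operator
$$(\mathcal Pf)(t)=\int_0^\tau f(t+s)\,ds+\frac{f(t+\tau)}{p_2},$$
which maps the constant $1$ to $h$. For $j\in B_i(1)$ and almost every $t\ge0$,
$$\frac d{dt}\mathcal P\xi_i=\xi_i(t+\tau)-\xi_i(t)-\Lambda^\tau(\xi)_i(t+\tau)\le\xi_j(t)-\xi_i(t). \tag{8}$$
For $j\ne i$ this holds because $s_{ij}(t+\tau)\ge t$ and $\xi_j$ is nonincreasing. For $j=i$ it follows from monotonicity and $\Lambda^\tau\ge0$.

Now set
$$H_i=\sum_{n\ge0}p_1^n\mathcal P^{n+1}\xi_i .$$
This function depends on future values and is used only in the analysis. The series converges since $p_1h<1$, and $H_i$ is Lipschitz. It equals $\mu=h/(1-p_1h)$ times an average of values of $\xi_i$. Applying $p_1^n\mathcal P^n$ to (8) and summing gives
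$$\dot H_i\le\xi_j-\xi_i+p_1(H_j-H_i),\qquad j\in B_i(1). \tag{9}$$

Consider
$$W=\max_i\big(\Lambda(x)_i+H_i\big)=\max_i\max_{j\in B_i(1)}(x_i-x_j+H_i).$$
For almost every $t$, $\dot W$ equals the derivative of a maximizing term, say that of $(i,j)$. For this pair, $\Lambda(x)_j+H_j\le W=\Lambda(x)_i+H_i$. By (3) and (9),
$$\dot W=\xi_i-\xi_j+p_1\big(\Lambda(x)_j-\Lambda(x)_i\big)+\dot H_i\le\xi_i-\xi_j+p_1(H_i-H_j)+\dot H_i\le0 .$$
Thus $W$ is nonincreasing, and (7) gives
$$\Lambda(x(t))_i\le W(0)-H_i(t)\le E_0+\mu(2+p_1)E_0=\gamma E_0 .$$
The velocity bound follows from $v=\xi-p_1\Lambda(x)$, (7) and $\gamma\ge1$. ∎

**Remark 2.** For $\tau=0$ the condition is $p_1<p_2$, and the bound becomes
$$\alpha\le\frac{\max\{p_2+2,\ p_1+p_2+p_1p_2\}}{p_2-p_1}.$$
This is at most the constant of [1]. On a directed graph, the one-sided bound in i) still limits how far a vehicle can encroach on any vehicle that it observes ahead of it.

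**Remark 3.** The settling time $O(D)$ has optimal order. On an undirected graph, apply the argument for (5) to a shortest path of length $D$, with $m=\lceil D/2\rceil-1$. For any controller of speed $\lambda$ and finite gain, some unit initial error leaves an edge error of at least $1/\lambda-o(1)$ at time $m/\lambda-1$, as $D\to\infty$.

### C. Limitations of linear control

Call a controller *linear* if $x(t;w)=K(t)w$ for some matrix $K(t)$. This includes time-varying and heterogeneous linear designs with any amount of memory.

**Theorem 3.**

i) There are connected undirected graphs of bounded degree, with $N\to\infty$, on which every linear controller of speed $\lambda$ has $\alpha\ge c\lambda^{-1}\ln N-C$, for absolute constants $c,C>0$. Conversely, every connected undirected graph admits a linear controller of speed $1$ that reaches consensus and has $\alpha\le7+12\ln N$.

ii) On the nearest-neighbor torus $\mathbb Z_n^2$, consider closed loops
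$$\dot z_i=\sum_{|y|_1\le q}A_yz_{i-y},$$
where $z_i$ consists of $x_i$, $v_i$ and controller states initialized at zero. Let $q$ and the dimension of $z_i$ be fixed. The matrices $A_y$ may depend on $n$ but are uniformly bounded. Then $\alpha\to\infty$ as $n\to\infty$.

The proof is in Appendix C. Part i) adapts standard facts about expanders and ball growing [20], [21]. Part ii) is related to Brenner's theorem on hyperbolic systems in $L^p$ [22]. It shows that the success of linear serial consensus on a directed ring has no spatially invariant counterpart in the plane.

## IV. Implementation

### A. Message passing for max-serial consensus

Vehicle $i$ computes $\Lambda(x)_i$ from its own measurements. The right derivative of this quantity is the largest $v_i-v_j$ among the maximizing indices $j$. With $s=s_{ij}(t)$,
$$\xi_i(t)-\xi_j(s)=[\xi_i(t)-\xi_i(s)]+[v_i(s)-v_j(s)]+p_1[\Lambda(x)_i(s)-\Lambda(x)_j(s)].$$
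The first bracket is the integral of the vehicle's own term $-p_2\Lambda^\tau(\xi)_i$. Each vehicle therefore broadcasts just one time-stamped scalar, $\Lambda(x)_j$.

For $\tau=0$ the law is memoryless and has the same communication pattern as [1]. The input satisfies $\|u\|\le p_1\operatorname{osc}v+p_2\operatorname{osc}\xi$, so it too is bounded independently of the graph.

### B. Feedback form of the general controller

We realize (4) by disturbance feedback, as in system level synthesis [23]. Let $(a^0,w^0)=(x(0),v(0))$. For integers $k\ge1$, define the one-step prediction errors
$$a^k=x(k)-x(k-1)-v(k-1)-\int_{k-1}^k(k-s)u(s)\,ds,$$
$$w^k=v(k)-v(k-1)-\int_{k-1}^ku(s)\,ds.$$
The controller is
$$u(t)=\sum_{0\le k\le t}\ddot\Psi(t-k;a^k,w^k). \tag{10}$$
It has finite memory, since $\ddot\Psi$ vanishes outside $[1,2R]$.

At time $k$, each vehicle sends its two input integrals to its followers. By time $k+1$, vehicle $i$ can form $a_i^k-a_j^k$ and $w_i^k-w_j^k$ for $j\to i$ from relative measurements. These differences are then relayed at one hop per unit time. By time $k+n$, vehicle $i$ knows all differences within $B_i(n)$, which is what (10) requires.

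By (1), $a^k=\int_{k-1}^k(k-s)d(s)\,ds$ and $w^k=\int_{k-1}^kd(s)\,ds$ for $k\ge1$. Hence
$$x(t)=\sum_{0\le k\le t}\Psi(t-k;a^k,w^k)+\int_{\lfloor t\rfloor}^t(t-s)d(s)\,ds. \tag{11}$$
Thus $x_i(t)$ depends only on data in $B_i(\lfloor t\rfloor)$, and the speed is $1$. If $d=0$, only the term $k=0$ remains, as required in Lemma 2.

### C. Persistent disturbances

Disturbance amplification was left outside the scope of [1]. Let $\delta=\sup_t\|d(t)\|$, and let $\beta$ be the least constant such that $\|e_p(t)\|\le\beta\delta$ from the zero initial state.

**Proposition 1.** The controller of Theorem 1 satisfies
$$\|e_p(t)\|\le13\rho E(0)+27\rho R\,\delta .$$
Conversely, suppose that $\mathcal G$ is undirected or has a leader, meaning a vertex without incoming edges. Consider any controller of speed $\lambda$ that applies no input as long as all relative measurements vanish. Then
$$\beta\ge\frac R{16\lambda^2}-2 .$$

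*Proof.* For $k\ge1$, the state $(a^k,w^k)$ has error at most $\delta$. Its term in (11) contributes at most $13\rho\delta$ to each edge, and nothing once $t-k\ge2R$. At most $2R$ such terms contribute at any time, and the last integral contributes at most $\delta$. This proves the upper bound.

For the converse, there is a walk with $\ell=R$ and $r(S)\ge R/2$. In the undirected case take any shortest path of length $R$. With a leader, take a shortest path from it to a farthest vertex.

Repeat the proof of (5) from the zero state, using the vectors $w^s$ as constant disturbances. Under $d=\pm\mathbf 1$ the relative measurements vanish, so $x=\pm\frac12t^2\mathbf 1$. We obtain $t^2\le R(\beta+2)$ with $t=(r(S)-1)/\lambda-1$, provided that $t\ge0$. If $R\ge8\lambda$, then $t\ge R/(4\lambda)$ and the claim follows. Otherwise it is trivial. ∎

For these graphs the optimal disturbance gain is therefore of order $R$ whenever $\rho$ is bounded. On a string, the lower bound extends the $(\ell_\infty,\ell_\infty)$ result of [12] to heterogeneous and continuous-time controllers of finite speed. The continuous-time case was conjectured there.

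## V. Examples

### A. Scalable topologies

**Example 1.** Each graph below has $\rho=1$. In each case we name a common ancestor within $\ell$ hops of a given walk of length $\ell$.

- *Undirected graphs:* any vertex of the walk.
- *Undirected followers with one leader:* the leader if the walk visits it, and otherwise any vertex of the walk.
- *Directed trees:* the vertex of the walk nearest to the root.
- *Look-ahead lattices of any dimension,* with edges $i-e_a\to i$ for the unit vectors $e_a$: the coordinatewise minimum of the walk. Its distance to any vertex of the walk is at most the sum of the coordinate ranges, which is at most $\ell$. For directed rings and tori, first lift the walk to the infinite lattice.

Theorem 1 gives $\alpha\le13$ on all of them.

### B. A topology that does not scale

**Example 2.** A leader is followed by two separate directed lanes $a_1,\dots,a_n$ and $b_1,\dots,b_n$. One last vehicle $c$ observes both $a_n$ and $b_n$, so $N=2n+2$. The walk $(a_n,c,b_n)$ has length $2$, and its only common ancestor is the leader. Thus $\rho\ge N/4$, and every controller has
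$$\alpha\ge\frac{N}{16\lambda}.$$
The bound of [1] on $Lx$ still holds, because the two errors seen by $c$ can cancel.

Now add two-way links between $a_s$ and $b_s$ whenever $k$ divides $s$. Every walk then has a common ancestor within $\ell+k$ hops: take the nearest linked level at or upstream of the whole walk, or the leader. Hence $\rho\le k+1$, and cross-links at bounded intervals restore scalability.

### C. Linear and max-serial consensus

**Example 3.** On the undirected cycle, $w_i=\cos(2\pi i/N)$ is a Laplacian eigenvector with eigenvalue $\nu\le4\pi^2/N^2$. Linear serial consensus gives
$$x(t;w)=\frac{e^{-p_1\nu t}-e^{-p_2\nu t}}{(p_2-p_1)\nu}\,w .$$
Some edge difference of $w$ is at least $2/N$. Evaluating at $t=1/\nu$ shows that $\alpha\ge cN$, with $c>0$ depending only on the gains.

With $p_1=\frac12$ and $p_2=2$, max-serial consensus has $\alpha\le\frac83$ for every $N$. With arbitrary message delays up to $\tau=\frac12$, it has $\alpha\le6$.

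## VI. Conclusions and directions for future work

A spanning tree is the classical condition for consensus. Scalable performance requires a quantitative version of it at every scale, namely a bounded root ratio, and this condition is also sufficient. On undirected graphs, a small nonlinear change to serial consensus attains a uniform bound that linear control cannot.

The general controller uses the graph, a common clock and long messages, and direct evaluation of (6) may take exponential time. Max-serial consensus avoids these costs, but it agrees on the velocity $\min_i\xi_i(0)$ and does not track a leader. A comparably simple law for all directed graphs of bounded root ratio remains to be found. We have also not treated measurement noise, actuator dynamics or the complexity of computing $\rho$.

## Appendix

### A. Proof of Lemma 1

For $nq\le m$, let $\Delta_n(t)$ be the largest value of $\|z_k(s)-z_k'(s)\|$ over $s\le t$ and $k\in B_i(m-nq)$. Grönwall's inequality, applied to the whole network, gives $\Delta_0(t)\le2(1+t)e^{ct}$. The data agree on $B_i(m)$, so $\Delta_n(t)\le c\int_0^t\Delta_{n-1}$ for $n\ge1$.

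Take $n=\lfloor m/q\rfloor$ and use $(ct)^n/n!\le4^{-qn}e^{4^qct}$. Then
$$|x_i(t)-x_i'(t)|\le2(1+t)e^{ct}\frac{(ct)^n}{n!}\le2(1+t)\,4^{q-m}e^{(1+4^q)ct}.$$
This is at most $2^{-m}$ when $m\ge\lambda(t+1)$, provided that $\lambda$ is large enough in terms of $c$ and $q$. ∎

### B. Proof of Theorem 2 ii)

Let $\xi_*=\min_i\xi_i(0)$ and $U=\xi-\xi_*\mathbf 1\ge0$. Some vertex $k$ has $U_k\equiv0$. For $j\to i$ and $t\ge\tau$,
$$\dot U_i(t)\le-p_2\big(U_i(t)-U_j(t-\tau)\big).$$
Induction on $m=\operatorname{dist}(k,i)$ gives
$$U_i(t)\le\operatorname{osc}\xi(0)\,2^me^{-p_2(t-m\tau)/2}. \tag{12}$$
Indeed, for $m\ge1$ the bound is trivial on $[0,\tau]$, and its right-hand side solves the comparison equation afterwards.

Fix $T\ge0$ and let $k'$ minimize $x_i(T)$. For $t\ge T$, put $\eta(t)=\int_T^t\|U\|$ and
$$z_i(t)=x_i(t)-x_{k'}(T)-(t-T)\xi_*-\eta(t).$$
Then $\dot z_i\le-p_1(z_i-z_j)$ for all $j\in B_i(1)$. Taking $i=j=k'$ gives $z_{k'}\le0$. The same induction, now without delay, gives
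$$z_i(t)\le\operatorname{osc}x(T)\,2^De^{-p_1(t-T)/2}.$$

At a minimizer of $x$ we have $\Lambda(x)_i=0$. Hence $\min_ix_i-t\xi_*$ is nondecreasing, and $z_i\ge-\eta$. Part i) gives $\operatorname{osc}x(T)\le D\gamma E(0)$. Therefore
$$\operatorname{osc}x(2T)\le D\gamma\,2^De^{-p_1T/2}E(0)+\int_T^\infty\|U\| .$$
Combining this with (7), (12) and $\operatorname{osc}v\le\|U\|+p_1\operatorname{osc}x$ proves the claim. ∎

### C. Proof of Theorem 3

**i) Lower bound.** There are constants $\Delta$ and $c_0>0$, and arbitrarily large graphs of degree at most $\Delta$, in which every set $X$ of at most $N/2$ vertices has at least $c_0|X|$ boundary edges [24]. Applying this to the level sets of $|f|$ gives
$$\sum_{\text{edges}}|f_i-f_j|\ge c_0\sum_i|f_i| \tag{13}$$
for every $f$ supported on at most $N/2$ vertices.

Set $m=\lfloor\log_{\Delta+1}(N/2)\rfloor$ and $t=m/\lambda-1$. We may assume that $t\ge0$ and $\alpha<\infty$. Then $K=K(t)$ satisfies $K\mathbf 1=t\mathbf 1$. Testing with sign vectors gives
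$$\sum_k|K_{ik}-K_{jk}|\le\alpha\ \text{ on each edge},\qquad\sum_{k\notin B_i(m)}|K_{ik}|\le2^{-m}\le\tfrac12 .$$

Set the entries with $k\notin B_i(m)$ to zero. Each column is then supported on at most $(\Delta+1)^m\le N/2$ vertices. Summing (13) over the columns yields
$$(\alpha+1)\,\Delta N/2\ge c_0N\big(t-\tfrac12\big),$$
which is the stated bound.

**Upper bound.** Let $\Phi_i^n(w)$ be the mean, over $m=0,\dots,n$, of the average of $w$ on $B_i(m)$. For adjacent $i,j$ and $m\ge1$, both $B_i(m)$ and $B_j(m)$ contain $B_i(m-1)$ and lie in $B_i(m+1)$. The two averages therefore differ by at most
$$\Big(1-\frac{|B_i(m-1)|}{|B_i(m+1)|}\Big)\operatorname{osc}w\le\ln\frac{|B_i(m+1)|}{|B_i(m-1)|}\,\operatorname{osc}w .$$
These logarithms sum to at most $2\ln N$, and $m=0$ contributes at most $\operatorname{osc}w$. Lemma 2 applies with $\kappa=1+2\ln N$.

**ii)** Suppose that the gains are at most $\alpha<\infty$ along a subsequence of tori. Pass to a further subsequence on which the matrices $A_y$ converge. Let $K(y,t)$ be the position response of the limiting system on $\mathbb Z^2$ to a unit initial velocity at the origin, and let $\hat K(\theta,t)$ be its spatial Fourier transform.

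*Step 1: bounds on the kernel.* By the exponential series, the torus kernels and their time derivatives converge pointwise to those of $K$. Testing with sign vectors and using Fatou's lemma gives
$$\|\nabla_aK(\cdot,t)\|_1\le\alpha\quad(a=1,2),\qquad\|\dot K(\cdot,t)\|_1\le\alpha, \tag{14}$$
where $\nabla_a$ is the difference in direction $a$. Also $\hat K(0,t)=t$, since this holds on each torus and is continuous in the $A_y$.

The value $|K(y,t)|$ is at most the total variation of $K(\cdot,t)$ along the row through $y$, and also along the column. Multiplying these bounds and summing over $y$ gives
$$\|K(\cdot,t)\|_2^2\le\|\nabla_1K\|_1\|\nabla_2K\|_1\le\alpha^2. \tag{15}$$

Lemma 1 gives $\sum_{|y|_1>m}|K(y,t)|\le2^{-m}$ for $m\ge\lambda(t+1)$. Together with $\|K\|_1\le\alpha t$, this yields
$$\sum_y|y|_1|K(y,t)|\le\lceil\lambda(t+1)\rceil\alpha t+2. \tag{16}$$

*Step 2: rescaling.* Put $k_\varepsilon(\theta,t)=\varepsilon\hat K(\varepsilon\theta,t/\varepsilon)$. By (14), this function is $\alpha$-Lipschitz in $t$. It vanishes at $t=0$ and is bounded by $\pi\alpha/(2\|\theta\|)$ when $\|\varepsilon\theta\|\le\pi$. By (16),
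$$\limsup_{\varepsilon\to0}|k_\varepsilon(\theta,1)-1|\le\lambda\alpha\|\theta\|. \tag{17}$$

By Cramer's rule, the Laplace transform of $\hat K(\theta,\cdot)$ is $P(\theta,s)/Q(\theta,s)$ for entire functions $P,Q$, neither identically zero. Let $P_0,Q_0$ be their lowest-order homogeneous Taylor terms at the origin. Let $\Theta$ be the set of real $\theta\ne0$ for which neither $P_0(\theta,\cdot)$ nor $Q_0(\theta,\cdot)$ vanishes identically. It has full measure and is invariant under nonzero real scaling.

For $\theta\in\Theta$, $\operatorname{Re}s>0$ and $Q_0(\theta,s)\ne0$, the Laplace transform of $k_\varepsilon(\theta,\cdot)$ is
$$\varepsilon^{g}\Big(\frac{P_0(\theta,s)}{Q_0(\theta,s)}+o(1)\Big),\qquad g=2+\deg P_0-\deg Q_0 .$$
The bound $|k_\varepsilon|\le\alpha t$ forces $g\ge0$. By the Arzelà–Ascoli theorem, dominated convergence and uniqueness of Laplace transforms, $k_\varepsilon(\theta,\cdot)$ converges locally uniformly to a bounded function $k(\theta,\cdot)$.

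If $g>0$, this limit is zero, which contradicts (17) for small $\theta$. Hence $g=0$, and $k(\theta,\cdot)$ has the nonzero rational transform $F=P_0/Q_0$, homogeneous of degree $-2$.

*Step 3: the limit does not decay.* Since $k(\theta,\cdot)$ is bounded, the poles of $F(\theta,\cdot)$ lie in the closed left half plane, and those on the imaginary axis are simple. The same holds at $-\theta$. But $F(-\theta,s)=F(\theta,-s)$, so all poles are imaginary. Thus $k(\theta,\cdot)$ is a nonzero finite sum of terms $c_je^{\mathrm i\omega_jt}$ with real $\omega_j$, and its mean square is positive.

The definition of $k_\varepsilon$ gives $k(r\theta,1)=k(\theta,r)/r$ for $r>0$. In polar coordinates,
$$\int_{\mathbb R^2}|k(\theta,1)|^2\,d\theta=\int_{S^1}\int_0^\infty|k(\omega,r)|^2\,\frac{dr}r\,d\omega=\infty .$$
On the other hand, Fatou's lemma, Parseval's identity and (15) bound the left-hand side by
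$$\liminf_{\varepsilon\to0}\int_{[-\pi,\pi]^2}|\hat K(\theta,1/\varepsilon)|^2\,d\theta\le4\pi^2\alpha^2 .$$
This is a contradiction. ∎
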